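\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[Curvatures of Yang--Mills connections over the cylinder]
{The least curvature of Yang--Mills connections over the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the optimal lower bound for the curvature of a non-flat Yang--Mills connection over $\R\times S^3$, and all connections attaining it. Neither anti-self-duality nor finite energy is assumed. The curvature is measured in $L^p$ on the spheres $\{t\}\times S^3$, for the whole possible range $p\geq 3/2$. We also obtain a removable singularity theorem with the best constant.
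\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

Tsukamoto \cite{Tsukamoto} proved that every non-flat anti-self-dual (ASD) $SU(2)$ connection over $\R\times S^3$ satisfies $\norm{F_A}_{\op}\geq 1/\sqrt2$. In this paper we show that this is a special case of a sharp inequality for all solutions of the second order Yang--Mills equation.

We use the following notation. Let $S^3=SU(2)$ be the sphere of unit quaternions, and give $X:=\R\times S^3$ the product metric. Points of $X$ are written $(t,\theta)$. \emph{Functions on $S^3$ are always integrated against the invariant probability measure.} Let $\omega=\omega_1i+\omega_2j+\omega_3k$ be the left-invariant Maurer--Cartan form. We orient $S^3$ by the orthonormal coframe $\omega_1,\omega_2,\omega_3$, and $X$ by $dt,\omega_1,\omega_2,\omega_3$.

Fix $n\geq2$ and set $E:=X\times SU(n)$. We regard $SU(2)$ as the upper left block of $SU(n)$. On $su(n)$ we use the norm $|\zeta|^2=-\frac12\tr\zeta^2$, so that $|i|=|j|=|k|=1$. By diagonalizing $\zeta$ one sees that
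\begin{equation}\label{eq: bracket}
 |[\zeta,\eta]|\leq 2|\zeta||\eta|.
\end{equation}
Connections are smooth, and $A$ is Yang--Mills if $d_A^*F_A=0$. We put $|F_A|^2=\sum_{a<b}|F_{ab}|^2$ in an orthonormal frame. The number $\norm{F_A}_{\op}$ is the supremum over $X$ of the operator norm of $F_A:\Lambda^2TX\to su(n)$. For $n=2$ this map has rank at most $3$, so
\begin{equation}\label{eq: op}
 \sup_X|F_A|\leq\sqrt3\,\norm{F_A}_{\op}.
\end{equation}
Let $F_A^+$ and $F_A^-$ be the self-dual and anti-self-dual parts of $F_A$. Let $\norm{F}_{p,t}$ be the $L^p(S^3)$-norm of the function $|F(t,\cdot)|$, and set
\[ M_p(A):=\sup_{t\in\R}\left(\norm{F_A^+}_{p,t}+\norm{F_A^-}_{p,t}\right). \]
The connections named in our main theorem are described in the two examples after it.

\begin{theorem}\label{main theorem}
Let $3/2\leq p\leq\infty$. Every non-flat Yang--Mills connection $A$ on $E$ satisfies
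\[ M_p(A)\geq\sqrt{3/2}. \]
Up to gauge transformations and translations in $t$, equality holds exactly for the connections $A_c$ $(-1\leq c\leq1)$ if $p>3/2$, and exactly for the $A_c$ and the BPST connections if $p=3/2$.

For $1\leq p<3/2$ the infimum of $M_p$ over non-flat Yang--Mills connections is zero.
\end{theorem}

\begin{example}\label{example: homogeneous}
The connection $\frac12(1+h(t))\omega$ has curvature
\[ F=\tfrac12\left(h'\,dt\wedge\omega-(1-h^2)*_3\omega\right), \]
and it is Yang--Mills if $h''=-2h(1-h^2)$. For $|c|\leq1$ let $A_c$ be given by the solution with $h(0)=0$ and $h'(0)=c$. From $h'^2=(1-h^2)^2-(1-c^2)$ we get $|h|<1$ and $|h'|\leq 1-h^2$. Therefore
\[ |F_{A_c}^\pm|=\sqrt{3/8}\,(1-h^2\mp h'),\qquad M_p(A_c)=\sqrt{3/2}. \]
The connection $A_0=\omega/2$ is the \emph{meron} of de Alfaro, Fubini and Furlan \cite{AFF}. It has $|F|\equiv\sqrt3/2$ and $\norm{F}_{\op}=1/2$. For $0<|c|<1$ we get the periodic solutions of Cerver\'o, Jacobs and Nohl \cite{CJN}. The connection $A_1$, with $h=\tanh t$, is the standard ASD instanton of \cite{BPST}, and $A_{-1}$ is its mirror image.
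\end{example}

\begin{example}\label{example: BPST}
Identify $X$ conformally with $S^4\setminus\{0,\infty\}$ by $(t,\theta)\mapsto e^t\theta$. Then $A_1$ extends over $S^4$. By a \emph{BPST connection} we mean the restriction to $X$ of its pull-back by a conformal diffeomorphism of $S^4$, of either orientation. Such a connection is self-dual or ASD, and
\[ |F|=\frac{\sqrt{3/2}}{(\alpha\cosh(t-s)+\xi\cdot\theta)^2},\qquad s\in\R,\quad \xi\in\R^4,\quad \alpha=\sqrt{1+|\xi|^2}. \]
All $(s,\xi)$ occur, and $\xi=0$ gives the translates of $A_{\pm1}$. The function $(\alpha+\xi\cdot\theta)^{-3}$ is the Jacobian of a conformal diffeomorphism of $S^3$. Hence $M_{3/2}=\sqrt{3/2}$, while $M_p>\sqrt{3/2}$ if $p>3/2$ and $\xi\neq0$. As $|\xi|\to\infty$ the Jacobian tends to $0$ in measure, so $M_p\to0$ for $p<3/2$. This proves the last assertion of Theorem \ref{main theorem}.
\end{example}

\begin{corollary}\label{corollary}
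Let $A$ be a non-flat Yang--Mills connection on $E$.
\begin{enumerate}
\item[(i)] For $3/2\leq p\leq\infty$ we have $\sup_t\norm{F_A}_{p,t}\geq\sqrt3/2$.
\item[(ii)] If $n=2$, then $\norm{F_A}_{\op}\geq1/2$.
\item[(iii)] If $n=2$ and $A$ is ASD, then $\norm{F_A}_{\op}\geq1/\sqrt2$.
\end{enumerate}
Up to gauge, equality holds in {\rm(i)} and {\rm(ii)} exactly for the meron, and in {\rm(iii)} exactly for the translates of $A_1$.
\end{corollary}

The inequality in (iii) is the theorem of \cite{Tsukamoto}. For general Yang--Mills connections over $X$, the best earlier bound that we know is due to Vieira \cite{Vieira}, who extended the gap theorem of Bourguignon and Lawson \cite{BL} to complete manifolds. In our normalization it says that $\sup_X|F_A^\pm|\geq\sqrt{3/8}$ unless $F_A^\pm\equiv0$. This gives half of the constant of Theorem \ref{main theorem}, for $p=\infty$. Sharp gap theorems for the total energy were proved by Gursky, Kelleher and Streets \cite{GKS} and by Vieira \cite{Vieira2}.

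The model for \cite{Tsukamoto} was the work of Lehto \cite{Lehto}, who found the least possible growth of the spherical derivative at an essential singularity. Our method also gives a Yang--Mills version of this local statement.

\begin{theorem}\label{theorem: removable}
Let $A$ be a Yang--Mills $SU(n)$ connection over $\{0<|x|<1\}\subset\R^4$. Suppose that, in the Euclidean metric,
\[ \limsup_{r\to0}\,r^2\left(\norm{F_A^+(r\,\cdot)}_{L^{3/2}(S^3)}+\norm{F_A^-(r\,\cdot)}_{L^{3/2}(S^3)}\right)<\sqrt{3/2}. \]
Then $A$ extends smoothly over the origin after a gauge transformation. In particular this is so if $\limsup_{x\to0}|x|^2|F_A(x)|<\sqrt3/2$. The meron shows that both constants are optimal.
\end{theorem}

The proof in \cite{Tsukamoto} rests on the fact that the energy of an ASD connection is a difference of Chern--Simons integrals. This fails for general Yang--Mills connections. Our main tool is instead Proposition \ref{prop: rise}: if $\norm{F_A^\pm}_{3/2,t}$ is positive and falls below $\sqrt{3/8}$ by some amount, then it also rises above $\sqrt{3/8}$ by at least that amount. This settles the case where both $F_A^+$ and $F_A^-$ are non-zero. When one of them vanishes we follow the outline of \cite{Tsukamoto}, with the Dirac operator in place of the holonomy estimate used there.

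We do not know whether Theorem \ref{main theorem} remains true with $M_p(A)$ replaced by the smaller quantity $\sqrt2\sup_t\norm{F(A|_{\{t\}\times S^3})}_{L^p}$.

\section{Preliminaries: A differential inequality over the cylinder}\label{section: scalar}

This section concerns only scalar functions. Set $\rho(r):=(\sinh r)/\sqrt2$. For a continuous, locally $H^1$ function $u\geq0$ on $[0,\infty)\times S^3$ put
\[ Q(u):=\int_0^\infty\!\!\int_{S^3}\left(\tfrac89|\nabla u|^2+\tfrac23u^2\right)\rho\,dr,\qquad
 I(u):=\int_0^\infty\!\!\int_{S^3}u^{10/3}\rho\,dr. \]
For a continuous $g\geq0$ in $H^1(S^3)$ with $\int_{S^3}g^2=1$ put
\[ \Gamma(g):=1+\tfrac89\int_{S^3}|\nabla g|^2,\qquad P(g):=\int_{S^3}g^{10/3}. \]
The next lemma uses the device, due to Bakry, of deriving inequalities from the sharp Sobolev inequality in a higher dimension (see \cite[Chapter 6]{BGL}).

\begin{lemma}\label{lemma: Sobolev}
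{\rm(i)} If $0<Q(u)<\infty$, then $Q(u)\geq\frac53I(u)^{3/5}$. Equality implies that $u$ is a multiple of $(\cosh r+\xi\cdot\theta)^{-3/2}$ for some $\xi\in\R^4$ with $|\xi|<1$.

{\rm(ii)} $P(g)\leq\Gamma(g)$, with equality only for $g\equiv1$.
\end{lemma}

\begin{proof}
First take $u=(\cosh r-1+\delta)^{-3/2}g(\theta)$ with $\delta=1/\Gamma(g)$. The substitution $x=\cosh r-1$ gives
\begin{equation}\label{eq: test}
 Q(u)=\frac1{\sqrt2}\left(\frac{\Gamma}{2\delta^2}+\frac1{3\delta^3}\right)=\frac{5\Gamma^3}{6\sqrt2},\qquad
 I(u)=\frac{P\Gamma^4}{4\sqrt2}.
\end{equation}

Now regard a general $u$ as a function on $H^2\times S^3$, where $H^2$ is the hyperbolic plane with polar coordinates $(r,\varphi)$. This manifold has scalar curvature $4$. So $Q(u)$ is a constant multiple of the conformally invariant form $\int(\frac{16}3|\nabla u|^2+\mathrm{Scal}\,u^2)$. The map
\[ (r,\varphi,\theta)\mapsto(e^{\sqrt{-1}\varphi}\tanh r,\ \theta/\cosh r)\in S^5 \]
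is a conformal diffeomorphism onto the complement of a circle, with length factor $1/\cosh r$. Compactly supported functions are dense in $H^1(H^2\times S^3)$, so $(\cosh r)^{3/2}u$ belongs to $H^1(S^5)$. By the sharp Sobolev inequality \cite{Aubin,Lieb,Talenti}, the Yamabe quotient on $S^5$ is minimized exactly by the multiples of $y\mapsto(1+z\cdot y)^{-3/2}$, $|z|<1$. Those independent of $\varphi$ correspond to the functions in (i). The minimum of $Q/I^{3/5}$ is $5/3$, by (\ref{eq: test}) with $g\equiv1$. This proves (i).

Inserting (\ref{eq: test}) into (i) gives $P\leq\Gamma$. An extremal function in (i) is a product of a function of $r$ and a function of $\theta$ only if $\xi=0$. This proves (ii).
\end{proof}

Let $J$ be an open interval. We call a continuous, locally $H^1$ function $f\geq0$ on $J\times S^3$ \emph{admissible} if $V(t):=\int_{S^3}f(t,\cdot)^2$ is $C^1$ and
\begin{equation}\label{eq: admissible}
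 \tfrac13V''\geq\int_{S^3}\left(\tfrac89|\nabla f|^2+f^2-f^{10/3}\right)
\end{equation}
in the sense of distributions. Here $\nabla$ includes the $t$-derivative. Note that $V''$ is then a measure without atoms. We set
\[ N:=V^{2/3},\qquad Y:=V^{1/3}. \]
We say that $f$ is \emph{exact} on an open subinterval if there $f$ is positive and independent of $\theta$, and (\ref{eq: admissible}) is an equality.

Where $N>0$, write $f=Y^{3/2}g$ and $K:=\frac89\int_{S^3}(\partial_tg)^2$. Since $\int_{S^3}g\,\partial_tg=0$,
\[ \tfrac89\int_{S^3}(\partial_tf)^2=2YY'^2+Y^3K,\qquad \tfrac13V''=2YY'^2+Y^2Y''. \]
So on $\{N>0\}$ the inequality (\ref{eq: admissible}) is equivalent to
\begin{equation}\label{eq: Y}
 Y''\geq Y(K+\Gamma-NP),
\end{equation}
where $\Gamma$ and $P$ are evaluated at $g(t,\cdot)$. Lemma \ref{lemma: Sobolev} (ii) now gives
\begin{equation}\label{eq: convex}
 Y''\geq Y(1-N)\qquad\text{where }0<N<1.
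\end{equation}
It also gives, for almost every $t$ with $N(t)\leq1/2$,
\begin{equation}\label{eq: absorb}
 \int_{S^3}f^{10/3}\leq\tfrac12\int_{S^3}\left(\tfrac89|\nabla f|^2+f^2\right).
\end{equation}
Admissibility is preserved by $t\mapsto-t$. We will use the following results in both directions of time.

\begin{lemma}\label{lemma: decay}
If $f$ is admissible and $0<N<1$ on $(a,\infty)$, then $N(t)\to0$ as $t\to\infty$, and $f^{8/3}$ is integrable over $(a+1,\infty)\times S^3$.
\end{lemma}

\begin{proof}
By (\ref{eq: convex}) the bounded function $Y$ is convex, so it decreases to a limit less than $1$. A positive limit would contradict (\ref{eq: convex}). Since $V'\leq0$, integration of (\ref{eq: admissible}) together with (\ref{eq: absorb}) shows that $f^2$ and $f^{10/3}$ are integrable near $t=\infty$. Hence so is $f^{8/3}$.
\end{proof}

\begin{lemma}\label{lemma: from zero}
Let $f\not\equiv0$ be admissible on $\R$, and suppose that $N(t)\to0$ as $t\to-\infty$. Then there is $s\in\R$ with $N(s)\geq2$ and with the following property. If $N(s)=2$, then on $(-\infty,s)$ the inequality {\rm(\ref{eq: admissible})} is an equality and $f$ is a multiple of $(\cosh(s-t)+\xi\cdot\theta)^{-3/2}$ for some $\xi$.
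\end{lemma}

\begin{proof}
Choose $s_0$ with $N\leq1/2$ on $(-\infty,s_0]$. There $V$ is convex by (\ref{eq: absorb}), so $V'\geq0$. For $s\in\R$ put $u_s(r,\theta):=f(s-r,\theta)$. For $a<\min(s,s_0)$ let $Q_a$ and $I_a$ be the parts of $Q(u_s)$ and $I(u_s)$ coming from $0\leq r\leq s-a$. Since $\rho''=\rho$,
\[ \int_a^s\rho(s-t)(V''-V)\,dt=\frac{V(s)}{\sqrt2}-\rho(s-a)V'(a)-\rho'(s-a)V(a)\leq\frac{V(s)}{\sqrt2}. \]
Thus (\ref{eq: admissible}) yields $Q_a-I_a\leq V(s)/(3\sqrt2)$. By (\ref{eq: absorb}) we have $I_a\leq\frac34Q_a+C_s$, where $C_s$ is independent of $a$ and vanishes for $s\leq s_0$. Letting $a\to-\infty$, we see that $Q(u_s)$ and $I(u_s)$ are finite, that $I(u_s)\leq V(s)/\sqrt2$ for $s\leq s_0$, and that
\begin{equation}\label{eq: boundary}
 Q(u_s)-I(u_s)\leq\frac{V(s)}{3\sqrt2}.
\end{equation}
Equality in (\ref{eq: boundary}) forces equality in (\ref{eq: admissible}) on $(-\infty,s)$, because the weight is positive there.

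The function $s\mapsto I(u_s)$ is continuous by dominated convergence. It tends to $0$ as $s\to-\infty$, and to $\infty$ as $s\to\infty$ since $f\not\equiv0$. Choose $s$ with $I(u_s)=1$. Lemma \ref{lemma: Sobolev} (i) and (\ref{eq: boundary}) give $V(s)\geq2\sqrt2$, that is, $N(s)\geq2$. If $N(s)=2$, then both inequalities used are equalities.
\end{proof}

\begin{proposition}\label{prop: rise}
Let $f$ be admissible on an interval containing $[t_0,\infty)$. Suppose that $m:=N(t_0)\in(0,1)$ and $N'(t_0)\geq0$. Let $T\in(t_0,\infty]$ be maximal such that $N'>0$ on $(t_0,T)$. Then
\[ N(T)\geq2-m, \]
where $N(\infty)$ means the limit. If equality holds, then $T<\infty$ and $f$ is exact on $(t_0,T)$.
\end{proposition}

\begin{proof}
Such a $T$ exists by (\ref{eq: convex}). We reduce the statement to Lemma \ref{lemma: from zero} by changing both the amplitude and the time. On $(t_0,T)$ define
\[ \mu:=\frac1{1-m},\qquad Z:=\sqrt{\mu(N-m)},\qquad d\tau:=\frac YZ\,dt,\qquad \tilde f:=Z^{3/2}g. \]
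The new time $\tau$ runs over an interval $(\tau_0,\tau_1)$, where $\tau_0\geq-\infty$. Since $Y/Z\geq\mu^{-1/2}$, we have $\tau_1=\infty$ exactly when $T=\infty$.

Consider $\tilde f$ as a function of $(\tau,\theta)$. It has the same $\Gamma$ and $P$ as $f$, while $\tilde N=Z^2$ and $\tilde K=(Z/Y)^2K=\mu(1-m/N)K$. Differentiating $Z^2=\mu(Y^2-m)$ gives $Z_\tau=\mu Y'$. So by (\ref{eq: Y}),
\[ Z_{\tau\tau}\geq Z\,\mu(K+\Gamma-NP). \]
Using $\mu m=\mu-1$ and Lemma \ref{lemma: Sobolev} (ii), we find
\begin{equation}\label{eq: gain}
 \mu(K+\Gamma-NP)-(\tilde K+\Gamma-\tilde NP)=(\mu-1)\left(\frac KN+\Gamma-P\right)\geq0.
\end{equation}
Hence $\tilde f$ is admissible on $(\tau_0,\tau_1)$.

We extend $\tilde f$ to $\R\times S^3$. As $\tau\to\tau_0$, the function $\tilde f=(Z/Y)^{3/2}f$ tends to $0$ uniformly, and $\tilde V_\tau=3\mu Z^2Y'\to0$. If $\tau_0$ is finite, then integrating (\ref{eq: admissible}) shows that $\nabla\tilde f$ is square integrable near $\tau_0$, and we set $\tilde f:=0$ for $\tau\leq\tau_0$. If $\tau_1$ is finite, then $\tilde V_\tau(\tau_1)=0$, and we reflect $\tilde f$ evenly across $\tau_1$. The extended function is continuous and locally $H^1$, and $\tilde V$ is $C^1$. So it is admissible on $\R$.

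By Lemma \ref{lemma: from zero} there is $s$ with
\[ 2\leq\tilde N(s)\leq\mu(N(T)-m). \]
This means $N(T)\geq2-m$. Suppose that equality holds. Then $\tilde N$ attains its supremum at $s$, so $T<\infty$ and $s=\tau_1$. By Lemma \ref{lemma: from zero}, both (\ref{eq: Y}) and (\ref{eq: gain}) are equalities on $(t_0,T)$. In particular $\Gamma=P$ almost everywhere, and so $g\equiv1$.
\end{proof}

\section{Preliminaries: Connections over $S^3$}\label{section: sphere}

Let $B$ be a connection on $S^3\times SU(n)$. Let $e_1,e_2,e_3$ be the frame dual to $\omega_1,\omega_2,\omega_3$. We write $\beta:=*_3F_B$, and $a_j:=a(e_j)$ for a $1$-form $a$. Let $\Sigma$ be the spinor bundle of $S^3$, and let $D_B$ be the Dirac operator on $\Sigma\otimes\mathbb C^n$ coupled to $B$. Since $\nabla_{e_i}e_j=\sum_k\epsilon_{ijk}e_k$, the spin connection on $\Sigma$ is $\omega/2$. In this section $C$ denotes constants depending only on $n$.

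The first lemma is proved by the known method of combining a refined Kato inequality with the Sobolev inequality. See Frank and Loss \cite{FL} for abelian fields.

\begin{lemma}\label{lemma: Dirac}
If $\ker D_B\neq0$, then $\norm{F_B}_{L^{3/2}}\geq\sqrt3/2$. If moreover equality holds, then $B$ is gauge equivalent to the pull-back of $\omega/2$ by an orientation preserving conformal diffeomorphism of $S^3$.
\end{lemma}

\begin{proof}
The Lichnerowicz formula reads $D_B^2=\nabla^*\nabla+\frac32+\cl(F_B)$, where $\cl$ is Clifford multiplication. We first check that
\begin{equation}\label{eq: Clifford}
 |\langle\cl(F_B)\psi,\psi\rangle|\leq\sqrt3\,|F_B||\psi|^2.
\end{equation}
Write $\psi$ as an $n\times2$ matrix and put $G:=\psi^*\psi$. The left side equals $|\sum_j\pm\tr(\beta_j\psi\sigma_j\psi^*)|$, where the $\sigma_j$ are the Pauli matrices. We have $\sum_j\tr\beta_j^*\beta_j=2|F_B|^2$ and
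\[ \sum_j\tr(\psi\sigma_j\psi^*)^2=2(\tr G)^2-\tr G^2\leq\tfrac32|\psi|^4. \]
So (\ref{eq: Clifford}) follows from the Cauchy--Schwarz inequality.

Let $D_B\psi=0$ with $\psi\not\equiv0$. In any orthonormal frame $|\nabla_1\psi|^2\leq2|\nabla_2\psi|^2+2|\nabla_3\psi|^2$. Hence $w:=(|\psi|^2+\varepsilon)^{1/2}$ satisfies $|\nabla\psi|^2\geq\frac32|\nabla w|^2$. With $\Delta=\operatorname{div}\nabla$ we obtain
\[ w\Delta w\geq\tfrac12|\nabla w|^2+\left(\tfrac32-\sqrt3|F_B|\right)|\psi|^2. \]
Divide by $w$, integrate, and let $\varepsilon\to0$. We find that $\phi:=|\psi|^{1/2}$ lies in $H^1$ and satisfies the middle inequality in
\[ \norm{\phi}_{L^6}^2\leq\int_{S^3}\left(\tfrac43|\nabla\phi|^2+\phi^2\right)\leq\tfrac2{\sqrt3}\int_{S^3}|F_B|\phi^2\leq\tfrac2{\sqrt3}\norm{F_B}_{L^{3/2}}\norm{\phi}_{L^6}^2. \]
The other two are the sharp Sobolev inequality and the H\"older inequality. This proves the bound.

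If equality holds, then $|F_B|^{3/2}$ and $\phi^6$ are both multiples of the Jacobian of an orientation preserving conformal diffeomorphism. The norm $\norm{F_B}_{L^{3/2}}$ and the dimension of $\ker D_B$ are conformally invariant. So after a pull-back we may assume $|F_B|\equiv\sqrt3/2$. The integrated Lichnerowicz formula and (\ref{eq: Clifford}) then show that a harmonic spinor is parallel. It defines a non-zero parallel homomorphism $\Sigma\cong\Sigma^*\to\mathbb C^n$, which is injective because $\omega/2$ is irreducible. Thus $B\cong(\omega/2)\oplus B'$. The first summand already has $|F|=\sqrt3/2$, so $B'$ is flat and hence trivial.
\end{proof}

\begin{lemma}\label{lemma: parallel}
Suppose that $\beta=a_++a_-$, where $a_\pm$ are non-zero $su(n)$-valued $1$-forms, parallel with respect to $B$, and $|a_+|+|a_-|=\sqrt3/2$. Then $a_\pm$ are positive constant multiples of $\beta$, and $B$ is gauge equivalent to $\omega/2$.
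\end{lemma}

\begin{proof}
For a parallel form $a$, the Ricci identity on the unit sphere gives
\begin{equation}\label{eq: Ricci}
 [\beta_i,a_j]=-\sum_k\epsilon_{ijk}a_k.
\end{equation}
By (\ref{eq: bracket}), $|a_k|\leq2|\beta_i||a_j|$ whenever $i,j,k$ are distinct. For $a=a_+$ this shows that no $a_j$ vanishes, and then that $|\beta_i|\geq1/2$ for all $i$. On the other hand $|\beta|\leq|a_+|+|a_-|=\sqrt3/2$. So $|\beta_i|=1/2$ and the triangle inequality is an equality. This gives the first assertion.

By (\ref{eq: Ricci}) with $a=\beta$, the connection $B+\beta$ is flat. Choose a gauge in which $B=-\beta$. In this gauge $e_i(\beta_j)=\beta(\nabla_{e_i}e_j)+[\beta_i,\beta_j]=0$, so the $\beta_j$ are constant. Hence $B=\iota(\omega)/2$, where $\iota:su(2)\to su(n)$ sends $i,j,k$ to $-2\beta_1,-2\beta_2,-2\beta_3$. By (\ref{eq: Ricci}), $\iota$ is a homomorphism. Its weights are integers, and the sum of their squares is $2|\iota(i)|^2=2$. So $\iota$ is conjugate to the standard inclusion.
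\end{proof}

Next we choose a gauge for a connection whose curvature may be large.

\begin{lemma}\label{lemma: gauge}
Let $r:S^3\to(0,1]$ be $1$-Lipschitz, and suppose that $|F_B|\leq r^{-2}$. Then in some smooth trivialization over $S^3$ we have $|B|\leq C/r$.
\end{lemma}

\begin{proof}
We use the following standard fact of quantitative homotopy theory (cf.\ \cite{Gromov}). For $1\leq k\leq3$, every $L$-Lipschitz map $\partial[0,1]^k\to SU(n)$ has an $L'$-Lipschitz extension to $[0,1]^k$, with $L'=L'(L,n)$. Indeed, by the Arzel\`a--Ascoli theorem each such map is uniformly close to one of finitely many. These have Lipschitz extensions since $SU(n)$ is $2$-connected, and one interpolates along short geodesics in a collar.

Identify $S^3$ with $\partial[-1,1]^4$ by radial projection. Subdivide the facets dyadically, stopping at a cube as soon as its diameter is at most the minimum of $r$ on it. We get finitely many cubes. By the stopping rule and the Lipschitz condition, on each of them $r$ is comparable to the diameter, with universal constants. The open faces of these cubes are pairwise nested or disjoint, and the minimal ones form a cell decomposition of $S^3$. Each cell of positive dimension is a cube on which $r$ is comparable to the diameter. In the radial gauge from its center, the restriction of $B$ to the cell is therefore bounded by $C/r$.

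We construct a Lipschitz section $\gamma$ of the principal bundle with $|\nabla_B\gamma|\leq C/r$, by induction over the skeleta. Choose it arbitrarily at the vertices. Suppose that it is given on the boundary of a cell. In the radial gauge, and after rescaling the cell to unit size, it is a $C$-Lipschitz map to $SU(n)$. We extend it by the above fact. After three steps $\gamma$ is defined on $S^3$. Finally we mollify $\gamma$ as a matrix valued function and project it back to $SU(n)$. At a sufficiently small scale this changes the bound only by a constant factor.
\end{proof}

For a connection matrix $B$ set
\[ \Phi(B):=\int_{S^3}\left(|B||F_B|+|B|^3+|B|^{7/2}\right). \]
The point of the next lemma is that the two trivializations in it need not be homotopic.

\begin{lemma}\label{lemma: spectral flow}
Let $A$ be a connection over $[t_1,t_2]\times S^3$ whose restrictions $B(t)$ to $\{t\}\times S^3$ all satisfy $\ker D_{B(t)}=0$. Let $B_1$ and $B_2$ be the connection matrices of $B(t_1)$ and $B(t_2)$ in arbitrary smooth trivializations. Then
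\[ \left|\int_{[t_1,t_2]\times S^3}\left(|F_A^+|^2-|F_A^-|^2\right)\right|\leq C\left(\Phi(B_1)+\Phi(B_2)\right). \]
\end{lemma}

\begin{proof}
Attach the paths $sB_1$ and $sB_2$ $(0\leq s\leq1)$ to the ends of $A$, using the given trivializations. Identifying the two product connections at $s=0$, we get a connection on a bundle over $S^1\times S^3$. Up to sign, its second Chern number equals the spectral flow of the Dirac operators around the loop \cite[Section 7]{APS}. In the Chern--Weil integral, $A$ contributes a fixed non-zero multiple of the integral in the statement. The path $sB_j$ contributes the Chern--Simons integral of $B_j$, which is bounded by $C\Phi(B_j)$. There is no spectral flow along $B(t)$. So it suffices to show, for $B=B_1,B_2$ and $q=7/2$, that
\[ \sum_{0\leq s\leq1}\dim\ker\left(D_0+s\cl(B)\right)\leq C\int_{S^3}|B|^q. \]

The operator $D_0$ is invertible. For $s>0$ the kernel above is the eigenspace of the compact operator $D_0^{-1}\cl(B)$ with eigenvalue $-1/s$. By Weyl's inequality between eigenvalues and singular values \cite[Chapter 1]{Simon}, the sum is at most the $q$-th power of the Schatten $q$-norm of this operator. Put $w:=|B|$. By the Araki--Lieb--Thirring inequality \cite{Araki}, this power is at most
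\[ C\Tr\left(wD_0^{-2}w\right)^{q/2}\leq C\Tr\left(w^{q/2}|D_0|^{-q}w^{q/2}\right)=C\left(\Tr|D_0|^{-q}\right)\int_{S^3}w^q. \]
The last equality holds because, by homogeneity, $\sum_l|\psi_l|^2$ is constant for an orthonormal basis $\{\psi_l\}$ of any eigenspace of $D_0$. Finally $\Tr|D_0|^{-q}<\infty$ since $q>3$.
\end{proof}

\section{Proof of Theorem \ref{main theorem}}\label{section: proof of main theorem}

Let $A$ be a Yang--Mills connection over $J\times S^3$, where $J$ is an open interval. In a temporal gauge it is a path $B(t)$ of connections over $S^3$. Put $a_\pm:=\frac12(\beta\pm\dot B)$. Then
\[ F_A^\pm=\pm dt\wedge a_\pm+*_3a_\pm,\qquad |F_A^\pm|=\sqrt2\,|a_\pm|. \]
The Yang--Mills equation and the identity $\dot\beta=*_3d_B\dot B$ give
\begin{equation}\label{eq: evolution}
 \ddot B=*_3d_B\beta,\qquad \dot a_\pm=\pm *_3d_Ba_\pm.
\end{equation}
We will apply Section \ref{section: scalar} to
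\[ f_\pm:=\left(\sqrt{8/3}\,|F_A^\pm|\right)^{3/4},\qquad N_\pm(t)=\sqrt{8/3}\,\norm{F_A^\pm}_{3/2,t}. \]
The condition $M_{3/2}(A)\leq\sqrt{3/2}$ means $N_++N_-\leq2$. Since $\beta=a_++a_-$,
\begin{equation}\label{eq: slice}
 \norm{F_{B(t)}}_{L^{3/2}}\leq\frac{\sqrt3}4\left(N_+(t)+N_-(t)\right).
\end{equation}

\begin{lemma}\label{lemma: Bochner}
The functions $f_\pm$ are admissible. Suppose that $f_\pm$ is exact on an interval with an end point $t_*\in J$, and that $N_\pm(t_*)>0$ and $N_\pm'(t_*)=0$. Then $a_\pm(t_*)$ is parallel with respect to $B(t_*)$.
\end{lemma}

\begin{proof}
Write $F=F_A^\pm$, $a=a_\pm$ and $f=f_\pm$. The form $F$ is closed and coclosed. In our normalization its Bochner formula \cite{BL} is
\[ \tfrac12\Delta|F|^2=|\nabla_AF|^2+2|F|^2+24\langle a_1,[a_2,a_3]\rangle. \]
By (\ref{eq: bracket}), the last term is at most $48(|a|^2/3)^{3/2}=2\sqrt{8/3}\,|F|^3$ in absolute value. We also have the refined Kato inequality (see \cite[Section 2.2]{GKS}, where the Euclidean case is credited to R{\aa}de):
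\begin{equation}\label{eq: Kato}
 |\nabla_AF|^2\geq\tfrac32\bigl|\nabla|F|\bigr|^2\qquad\text{where }F\neq0.
\end{equation}
Set $v:=\sqrt{8/3}\,|F|$, $v_\varepsilon:=(v^2+\varepsilon)^{1/2}$ and $f_\varepsilon:=v_\varepsilon^{3/4}$. Then $\frac12\Delta v_\varepsilon^2\geq\frac32|\nabla v_\varepsilon|^2+2v^2-2v^3$ everywhere. Equivalently,
\[ \tfrac13\Delta f_\varepsilon^2\geq\tfrac89|\nabla f_\varepsilon|^2+v_\varepsilon^{-1/2}(v^2-v^3). \]
Integrate this against a non-negative test function of $t$. We see that $f_\varepsilon$ is locally bounded in $H^1$, and (\ref{eq: admissible}) follows as $\varepsilon\to0$ by weak lower semicontinuity. The function $V$ is $C^1$ because $|F|^{3/2}$ is $C^1$.

Where $f$ is exact we can take $\varepsilon=0$, and (\ref{eq: Kato}) must be an equality at every point. By continuity it is an equality on $\{t_*\}\times S^3$, where $\nabla|F|=0$. Hence $\nabla_AF=0$ there.
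\end{proof}

\begin{lemma}\label{lemma: continuation}
For any $t_*\in J$, the pair $(B(t_*),\dot B(t_*))$ determines $A$ up to gauge. Each of $N_+$ and $N_-$ is either everywhere positive or identically zero.
\end{lemma}

\begin{proof}
In local Coulomb gauges $A$ solves an analytic elliptic system, so it is real analytic \cite{Morrey}. A gauge transformation between two analytic connection matrices solves an analytic system of ordinary differential equations along rays, so it is analytic too. Thus the bundle has an analytic structure in which $A$ is analytic. Parallel transport along the lines $J\times\{\theta\}$ shows that $B(t)-B(t_*)$ is analytic in $t$ at each point of $S^3$, in any temporal gauge. By (\ref{eq: evolution}), its Taylor series at $t_*$ is determined by $B(t_*)$ and $\dot B(t_*)$. Likewise, if $a_\pm(t_*)=0$, then the Taylor series of $a_\pm$ at $t_*$ vanishes.
\end{proof}

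We recall the $\varepsilon$-regularity theorem \cite[Theorem 3.5]{Uhlenbeck}. There are $\varepsilon_0>0$ and $C_0$ such that a Yang--Mills connection with energy at most $\varepsilon_0$ on a ball $U_r(x)\subset X$ of radius $r\leq1$ satisfies $|F_A(x)|\leq C_0r^{-2}\norm{F_A}_{L^2(U_r(x))}$. We take $\varepsilon_0\leq C_0^{-2}$.

\begin{lemma}\label{lemma: finite energy}
Suppose that $J\supset[0,\infty)$ and that $\ker D_{B(t)}=0$ for all $t\geq0$. If one of $F_A^\pm$ is square integrable over $[0,\infty)\times S^3$, then so is the other.
\end{lemma}

\begin{proof}
Set $\mathcal E(T):=1+\int_{[0,T]\times S^3}|F_A|^2$. Let $T\geq1$ and $0<\delta\leq1$. The constants $C$ below may depend on $A$, but not on $T$ or $\delta$. For $x\in\Omega:=[T,T+\delta]\times S^3$ let $r(x)$ be the largest $r\leq\delta$ with $\int_{U_r(x)}|F_A|^2\leq\varepsilon_0$. The function $r$ is positive and $1$-Lipschitz, and $|F_A|\leq r^{-2}$ on $\Omega$.

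If $r(x)<\lambda\leq\delta$, then $U_\lambda(x)$ carries energy more than $\varepsilon_0$. By Fubini's theorem, $\{r<\lambda\}$ has volume at most $C\lambda^4\mathcal E(T+2\delta)$. Summing over dyadic ranges of $r$, we get
\[ \int_\Omega r^{-7/2}\leq C\delta\lambda^{-7/2}+C\lambda^{1/2}\mathcal E(T+2\delta). \]
Take $\lambda=\delta\,\mathcal E(T+2\delta)^{-1/4}$. Then there is $t\in[T,T+\delta]$ with
\[ \int_{S^3}r(t,\cdot)^{-7/2}\leq C\delta^{-7/2}\mathcal E(T+2\delta)^{7/8}. \]
In the gauge of Lemma \ref{lemma: gauge}, $\Phi(B(t))$ obeys the same bound. Apply Lemma \ref{lemma: spectral flow} to $[0,t]$. Since one of $F_A^\pm$ is square integrable, we obtain
\[ \mathcal E(T)\leq C\delta^{-7/2}\mathcal E(T+2\delta)^{7/8}. \]
We may assume $C\geq1$. Iteration with $\delta=1,\frac12,\frac14,\dots$ gives, for every $k$,
\[ \log\mathcal E(T)\leq\sum_{j=0}^\infty(7/8)^j\log\left(2^{7j/2}C\right)+(7/8)^k\log\mathcal E(T+4). \]
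Letting $k\to\infty$ bounds $\mathcal E(T)$ independently of $T$.
\end{proof}

We now prove Theorem \ref{main theorem}. Let $A$ be a non-flat Yang--Mills connection on $E$ with
\begin{equation}\label{eq: hypothesis}
 N_+(t)+N_-(t)\leq2\qquad(\forall t\in\R).
\end{equation}
We will show that, up to gauge, $A$ is a BPST connection or a translate of some $A_c$. Since $M_p\geq M_{3/2}$ for $p\geq3/2$, the theorem then follows from Examples \ref{example: homogeneous} and \ref{example: BPST}. By Lemma \ref{lemma: continuation} there are two cases.

\medskip
\noindent\textbf{Case 1: $N_+$ and $N_-$ are everywhere positive.}
We claim that there is an interval on which both $f_+$ and $f_-$ are exact, with an end point $t_*$ such that
\begin{equation}\label{eq: claim}
 N_+'(t_*)=N_-'(t_*)=0,\qquad N_+(t_*)+N_-(t_*)=2.
\end{equation}
If $N_+\geq1$ and $N_-\geq1$ everywhere, then $N_\pm\equiv1$. In this case (\ref{eq: Y}) reads $0\geq K+\Gamma-P$, and the claim follows from Lemma \ref{lemma: Sobolev} (ii). So assume that one of $N_\pm$ takes a value less than $1$.

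Let $N$ be either of $N_\pm$. By (\ref{eq: hypothesis}) we have $N<2$ everywhere. So by Lemma \ref{lemma: from zero}, $N$ does not tend to $0$ at either end. By Lemma \ref{lemma: decay}, every component of $\{N<1\}$ is then bounded. By (\ref{eq: convex}) such a component contains exactly one critical point $t_0$, which is a minimum.

Apply Proposition \ref{prop: rise} at $t_0$ in both directions. The time $T$ there is finite. Otherwise $N>1$ on a half-line, and the other function would be less than $1$ on that half-line, which we have just excluded. Thus $N$ has nearest critical points $L<t_0<R$, and
\begin{equation}\label{eq: valley}
 N(L),\ N(R)\geq2-\min_{[L,R]}N>1.
\end{equation}
We call $(L,R)$ a \emph{valley} of $N$. The valleys of $N$ cover $\{N<1\}$. By (\ref{eq: hypothesis}) and (\ref{eq: valley}), each end point of a valley of $N_\pm$ lies in a valley of $N_\mp$. In particular both functions have valleys.

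Let $R_0$ be the right end point of some valley of $N_+$. It lies in a valley $J_-$ of $N_-$. The left end point $L$ of $J_-$ lies in a valley $J_+$ of $N_+$. Let $R$ be the right end point of $J_+$. The point $R_0$ is critical for $N_+$ and $N_+(R_0)>1$, so $R_0\notin J_+$. Hence $L<R\leq R_0$, and $R\in J_-$. Now (\ref{eq: hypothesis}) and (\ref{eq: valley}) give
\begin{align*}
 N_-(L)&\geq2-\min_{J_-}N_-\geq2-N_-(R)\geq N_+(R)\\
 &\geq2-\min_{J_+}N_+\geq2-N_+(L)\geq N_-(L).
\end{align*}
All of these are therefore equalities. So $L$ is the minimum point of $N_+$ in $J_+$, and $R$ is the minimum point of $N_-$ in $J_-$. By the equality case of Proposition \ref{prop: rise}, both $f_+$ and $f_-$ are exact on $(L,R)$. Moreover (\ref{eq: claim}) holds with $t_*=L$. This proves the claim.

By Lemma \ref{lemma: Bochner}, the forms $a_\pm(t_*)$ are parallel. They are non-zero, and $|a_+|+|a_-|=\sqrt3/2$ by (\ref{eq: claim}). Lemma \ref{lemma: parallel} gives a gauge in which
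\[ B(t_*)=\omega/2,\qquad \dot B(t_*)=a_+-a_-=c\,\omega/2 \]
for a constant $c\in(-1,1)$. By Lemma \ref{lemma: continuation}, $A$ is a translate of $A_c$.

\medskip
\noindent\textbf{Case 2: $A$ is self-dual or ASD.}
Suppose that $\ker D_{B(t)}=0$ for all $t$. Lemma \ref{lemma: finite energy}, applied to both ends, shows that $A$ has finite energy. By $\varepsilon$-regularity, $|F_A|\to0$ uniformly as $t\to\pm\infty$. A connection over $S^3$ with sufficiently small curvature has a gauge with $\sup|B|\leq C\sup|F_B|$ (see \cite[Section 2]{Uhlenbeck}, and also \cite[Section 2]{Tsukamoto}). In such gauges $\Phi(B(t))\to0$ as $t\to\pm\infty$. Lemma \ref{lemma: spectral flow} then gives $\int_X|F_A|^2=0$, a contradiction.

Hence $\ker D_{B(t_*)}\neq0$ for some $t_*$, and we may assume $t_*=0$. By (\ref{eq: slice}), (\ref{eq: hypothesis}) and Lemma \ref{lemma: Dirac}, $B(0)$ is gauge equivalent to the pull-back of $\omega/2$ by an orientation preserving conformal diffeomorphism of $\{0\}\times S^3$. Extend this map to an orientation preserving conformal diffeomorphism of $S^4$. Pulling back $A_1$ or $A_{-1}$, we get a BPST connection with the same duality as $A$ and, up to gauge, the same $B(0)$. The equation $a_+=0$ or $a_-=0$ determines $\dot B(0)$ from $B(0)$. So by Lemma \ref{lemma: continuation}, $A$ is gauge equivalent to this BPST connection. \qed

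\section{Proofs of Corollary \ref{corollary} and Theorem \ref{theorem: removable}}

\begin{proof}[Proof of Corollary \ref{corollary}]
Apply the reverse Minkowski inequality in $L^{3/4}$ to $|F_A|^2=|F_A^+|^2+|F_A^-|^2$. For $p\geq3/2$ it gives
\[ \norm{F_A}_{p,t}^2\geq\norm{F_A^+}_{3/2,t}^2+\norm{F_A^-}_{3/2,t}^2\geq\tfrac12\left(\norm{F_A^+}_{3/2,t}+\norm{F_A^-}_{3/2,t}\right)^2. \]
So (i) follows from Theorem \ref{main theorem}, and equality requires $M_{3/2}(A)=\sqrt{3/2}$. A BPST connection has $\sup_t\norm{F_A}_{p,t}\geq\sqrt{3/2}$, and $|F_{A_c}|^2=\frac34(1+c^2)$ at $t=0$. Hence only the meron gives equality. Statement (ii) follows from (i) and (\ref{eq: op}). For an ASD connection $M_\infty(A)=\sup_X|F_A|$, and $\norm{F_{A_1}}_{\op}=1/\sqrt2$. So (iii) follows from Theorem \ref{main theorem} and (\ref{eq: op}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: removable}]
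We pass to the cylinder by $x=e^{-t}\theta$. The pointwise norm of a $2$-form is then multiplied by $|x|^2$, and the hypothesis becomes
\begin{equation}\label{eq: limsup}
 \limsup_{t\to\infty}\,(N_++N_-)<2.
\end{equation}

Suppose that neither of $F_A^\pm$ is square integrable near $t=\infty$. Let $N$ be either of $N_\pm$. It is positive by Lemma \ref{lemma: continuation}. Since $f_\pm^{8/3}=\frac83|F_A^\pm|^2$, Lemma \ref{lemma: decay} shows that $N$ does not stay below $1$ on any half-line. It follows that
\[ \liminf_{t\to\infty}N+\limsup_{t\to\infty}N\geq2. \]
Indeed this is clear if $\liminf N\geq1$. Otherwise there are local minimum points $t_k\to\infty$ with $N(t_k)\to\liminf N$, and we apply Proposition \ref{prop: rise} at these points. Consequently
\begin{align*}
 2\limsup(N_++N_-)&\geq(\limsup N_++\liminf N_-)\\
 &\qquad+(\liminf N_++\limsup N_-)\geq4,
\end{align*}
which contradicts (\ref{eq: limsup}).

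So one of $F_A^\pm$ is square integrable near $t=\infty$. By (\ref{eq: slice}), (\ref{eq: limsup}) and Lemma \ref{lemma: Dirac}, $\ker D_{B(t)}=0$ for large $t$. Lemma \ref{lemma: finite energy} shows that $A$ has finite energy near the origin. The singularity is then removable by Uhlenbeck's theorem \cite{Uhlenbeck}. The pointwise criterion follows from $|F_A^+|+|F_A^-|\leq\sqrt2|F_A|$. The meron attains both constants and has infinite energy near the origin, so its singularity is not removable.
\end{proof}

\end{document}
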